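# Timely Common Knowledge, Directly

Claude

*Autonomous unpublished manuscript*

## A Short Proof of Its Characterisations via Coordinated Ensembles

## ABSTRACT

Gonczarowski and Moses defined timely common knowledge as a vectorial fixed point and characterised it in two ways. It is the greatest timely-coordinated ensemble that implies a given fact. Under perfect recall and further natural assumptions, it is also an infinite conjunction of nested temporal-epistemic formulae. We prove both theorems at full strength from the definitions. The original proof of the conjunction theorem builds a second fixed point, shows that it agrees with the first, and evaluates it using Kleene's theorem. We replace all three stages by one induction on the length of a formula and a check that the conjunction is itself coordinated. The argument also shows exactly when the conjunction is correct in the presence of infinite time bounds.

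## 1. INTRODUCTION

Agents whose actions are tied together by timing constraints cannot act unless they know something about one another's knowledge. Simultaneous action calls for common knowledge [8]. For arbitrary pairwise bounds on action times, Gonczarowski and Moses [6] showed that the corresponding notion is *timely common knowledge*. A small example shows what their characterisation says and why it has a short proof.

EXAMPLE 1.1 (VALVE AND PUMP). *Once a fire has been detected, controller $A$ must open a valve and controller $B$ must start a pump. The pump must start at least 1 second, and at most 3 seconds, after the valve opens. Both controllers remember what they have seen.*

Let $\psi$ be the fact that a fire has been detected, let $K_i$ stand for "$i$ knows", and let $\odot^{\varepsilon}$ stand for "exactly $\varepsilon$ seconds from now". Upon opening the valve, $A$ may not know when the pump will *start*. It does know that in exactly 3 seconds the pump *will have started*. Likewise, whenever the pump has started, $B$ knows that exactly 1 second earlier the valve had already been opened. Alternating these two observations shows that when $A$ acts, all of the following hold:

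$$K_A\psi,\qquad K_A\odot^{3}K_B\psi,\qquad K_A\odot^{3}K_B\odot^{-1}K_A\psi,\qquad\ldots$$

Conversely, suppose that this whole list holds. Delete the prefix $K_A\odot^3$ from every formula after the first. What remains is the corresponding list for $B$, which therefore holds 3 seconds later. The same works from $B$ to $A$, so the two lists themselves meet the timing constraints.

These two arguments are essentially our whole proof of the conjunction theorem. The main contributions of this paper are:

- The ensemble characterisation [6, Theorem 4.6], including the existence of the fixed point, is proved in one short argument (Theorem 4.3).
- The conjunction theorem [6, Theorem C.20] is proved under its original hypotheses, with no auxiliary fixed point and no continuity argument (Theorem 6.1). This is the principal simplification.
- For stable facts under perfect recall, an exact condition is given for the conjunction to equal timely common knowledge (Corollary 6.2).

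No result of [6], and no other external theorem, is assumed.

## 2. RELATED WORK

Timely common knowledge and the theorems reproved here are due to Gonczarowski and Moses [6]. Their paper builds on Gonczarowski's thesis [5], which uses a slightly different definition. We know of no later proof. Fixed-point variants of common knowledge go back to Halpern and Moses [8], and we use the framework of runs and ensembles of Fagin *et al.* [4]. Ben-Zvi and Moses [2, 3] derived nested knowledge from ordered and timed responses. Gonczarowski and Moses [7] later studied a different relaxation of common knowledge, based on local events.

Our proof follows the classical comparison of iterated knowledge with self-evident events, found in the work of Aumann [1], Milgrom [9], and Monderer and Samet [10]. The proof of Theorem 4.3 is Tarski's argument [11] specialised to ensembles; the proof in [6] invokes Tarski's theorem, so the saving there is modest. Our use of perfect recall is a form of the known fact that knowledge of a stable event is stable [4, Exercise 4.18(b)]. Passing from an event to "the event has held" also appears in [6], whose footnote 20 suggests it as a way to prove that timely common knowledge is stable. We apply this step to an arbitrary coordinated ensemble and compare the result directly with the nested formulae.

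## 3. MODEL AND NOTATION

We work in the model of [6]. Time ranges over $\mathbb T=\{0,1,2,\ldots\}$.[^1] A *system* is a set $R$ of runs, and $r_i(t)$ is the local state of agent $i$ at time $t$ in run $r$. A *point* is a pair $(r,t)\in R\times\mathbb T$, and an *event* is a set of points. An event *occurs* in $r$ if it contains some point $(r,t)$. The system generated by a protocol $P$ in a context $\gamma$ is denoted $R(P,\gamma)$.

[^1]: The proofs of Theorems 4.3 and 6.1 apply unchanged to $\mathbb T=\mathbb R_{\ge0}$ with real bounds, and to infinitely many agents.

### 3.1 Knowledge and Temporal Operators

An event is *$i$-local* if whether it holds at $(r,t)$ depends only on $r_i(t)$. Arbitrary unions and intersections of $i$-local events are $i$-local. The event $K_i\psi$ holds at $(r,t)$ if $\psi$ holds at every $(r',t')$ with $r'_i(t')=r_i(t)$. In other words,

$$K_i\psi\ \text{ is the largest $i$-local subset of }\psi. \tag{K}$$

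There are two temporal operators, both monotone in $\psi$.

- For $\varepsilon\in\mathbb Z$, the event $\odot^{\varepsilon}\psi$ holds at $(r,t)$ if $t+\varepsilon\in\mathbb T$ and $(r,t+\varepsilon)\in\psi$.
- For $\varepsilon\in\mathbb Z\cup\{\infty\}$, the event $\odot^{\le\varepsilon}\psi$ holds at $(r,t)$ if $(r,t')\in\psi$ for some $t'\in\mathbb T$ with $t'\le t+\varepsilon$.

We write $\Diamond$ for $\odot^{\le\infty}$. An event $\psi$ is *stable* if $\odot^{\le0}\psi=\psi$. A system has *perfect recall* if, for every agent $i$, the state $r_i(t)$ determines the set $\{r_i(s): s<t\}$.

### 3.2 Ensembles

For a set $I$ of agents, an *ensemble* is a tuple $\bar e=(e_i)_{i\in I}$ in which each $e_i$ is an $i$-local event. For tuples of events, $\bar x\le\bar y$ means that $x_i\subseteq y_i$ for all $i$, and $\cup\bar x$ denotes $\bigcup_i x_i$.

## 4. TIMELY COORDINATION & TIMELY COMMON KNOWLEDGE

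A *spec* $(I,\delta)$ assigns a bound $\delta(i,j)\in\mathbb Z\cup\{\infty\}$ to every ordered pair of distinct agents in $I$. Bounds may be negative.

DEFINITION 4.1 (COORDINATION). *An ensemble $\bar e$ is **$\delta$-coordinated** if $e_i\subseteq\odot^{\le\delta(i,j)}e_j$ for all distinct $i,j\in I$. We call it **$\psi$-admissible** if, in addition, $\cup\bar e\subseteq\psi$.*

DEFINITION 4.2 (TIMELY COMMON KNOWLEDGE [6]). *For an event $\psi$ and a tuple of events $\bar x$, let*

$$B_i(\bar x)=\psi\cap\bigcap_{j\in I\setminus\{i\}}\odot^{\le\delta(i,j)}x_j,\qquad f(\bar x)=\big(K_iB_i(\bar x)\big)_{i\in I}.$$

***Timely common knowledge** of $\psi$, written $C_I^\delta\psi$, is the greatest fixed point of $f$.*

The first characterisation includes the fact that this fixed point exists. All proofs appear in Appendix A.

THEOREM 4.3 ([6, Lemma 4.5(1) and Theorem 4.6]). *For every system, spec $(I,\delta)$ and event $\psi$, the tuple $C_I^\delta\psi$ exists and is the greatest $\psi$-admissible ensemble. That is:*

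1. *$C_I^\delta\psi$ is a $\delta$-coordinated ensemble.*
2. *$\cup C_I^\delta\psi\subseteq\psi$.*
3. *Every $\delta$-coordinated ensemble $\bar e$ with $\cup\bar e\subseteq\psi$ satisfies $\bar e\le C_I^\delta\psi$.*

*Moreover, for every $\delta$-coordinated ensemble $\bar e$:*

4. *$\bar e\le C_I^\delta(\cup\bar e)$.*
5. *$\cup\bar e=\cup C_I^\delta(\cup\bar e)$.*

## 5. TIMELY-COORDINATED RESPONSE

One hypothesis of the conjunction theorem refers to the following task.

DEFINITION 5.1 (RESPONSE PROBLEM [6]). *A **timely-coordinated response** problem $\tau=(\gamma,\phi,I,\delta,\bar\alpha)$ consists of a context, a triggering event, a spec, and a response action $\alpha_i$ for each $i\in I$. A protocol $P$ **solves** $\tau$ if every run $r\in R(P,\gamma)$ satisfies the following.*

- *If $\phi$ first holds in $r$ at time $t_\phi$, then each $i\in I$ responds exactly once, at a time $t_i\ge t_\phi$, and $t_j\le t_i+\delta(i,j)$ for all distinct $i,j$.*
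- *If $\phi$ does not occur in $r$, then no agent in $I$ responds.*

As in [6], an agent's local state determines whether it responds. Two protocols are *run-equivalent* if they differ only in their response rules, in a context where responses do not affect transitions. Their runs then correspond, with the same local states, and we identify their systems. A solution is *time-optimal* if no run-equivalent solution ever has an agent respond earlier.

OBSERVATION 5.2. *Let $P$ solve $\tau$, and let $a_i$ be the event "$i$ responds". Then $\bar a$ is $(\odot^{\le0}\phi)$-admissible, and every $a_i$ occurs in every run in which $\phi$ does.*

This observation is all that Section 6 needs from the present section. For completeness, we also derive the consequences of Theorem 4.3 for response problems.

COROLLARY 5.3 (cf. [6, Corollaries 5.2, 5.3 and C.13]). *Let $\bar c=C_I^\delta(\odot^{\le0}\phi)$ in $R(P,\gamma)$.*

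1. *If $P$ solves $\tau$, then each agent $i$ responds only at points of $c_i$. In particular, every $c_i$ occurs in every run in which $\phi$ does.*
2. *Suppose that some $c_i$ occurs in every run in which $\phi$ does. Then the rule "each $j$ responds at the first instant at which $c_j$ holds" meets the requirements of Definition 5.1, and no solution run-equivalent to $P$ ever responds earlier.*

*The rule in part 2 is thus a time-optimal solution whenever agents can recognise these first instants, as they can under perfect recall.*[^2]

[^2]: This proviso is implicit in [6], where the rule is taken to be a protocol. It cannot be dropped. Let $\delta\equiv0$, and consider two runs, with $\phi$ true at time 0 in both. All agents pass through the states $x,y,z,z,\ldots$ in one run and $y,x,z,z,\ldots$ in the other. Responding in state $x$ is a solution, and so is responding in state $y$. A time-optimal solution would have to respond in both states, and hence twice in each run. Theorems 4.3 and 6.1 are unaffected.

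## 6. TIMELY COMMON KNOWLEDGE AS A CONJUNCTION

Let $G_\delta$ be the directed graph on $I$ with an edge from $i$ to $j\ne i$ whenever $\delta(i,j)<\infty$. A *path* is a finite nonempty sequence of agents that follows edges of $G_\delta$; it may revisit agents. For a path $\pi=(i_1,\ldots,i_n)$ and an agent $i$, put

$$N_\pi=K_{i_1}\odot^{\delta(i_1,i_2)}K_{i_2}\cdots\odot^{\delta(i_{n-1},i_n)}K_{i_n}\psi,\qquad \nu_i=\bigcap_{\pi\text{ starting at }i}N_\pi .$$

In particular, $N_{(i)}=K_i\psi$.

THEOREM 6.1 ([6, Theorem C.20]). *Let $(I,\delta)$ be a spec, let $R$ have perfect recall, and let $\psi$ be stable. Suppose that at least one of the following holds:*

1. *All bounds $\delta(i,j)$ are finite.*
2. *$R=R(P,\gamma)$, where $P$ solves $(\gamma,\psi,I,\delta,\bar\alpha)$ for some $\bar\alpha$, or is run-equivalent to a protocol that does.*

*Then $(C_I^\delta\psi)_i=\nu_i$ for every $i\in I$.*

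The fixed point is defined using deadlines, whereas the conjunction uses exact offsets. A deadline operator does not commute with intersections, which is why [6] passes to a second function whose iterates can be expanded. We do not iterate any function on tuples. Instead, as in Example 1.1, we show that every admissible ensemble lies below $\bar\nu$, and that $\bar\nu$ is admissible. The two proofs compare as follows.

| Task | In [6] | Here |
|---|---|---|
| From deadlines to exact offsets | Claims C.23–C.25, a second fixed point (Definition C.26), and equality of the two fixed points (Lemma C.27) | Replace $e_i$ by "$e_i$ has held" |
| Obtaining the conjunction | Downward continuity, Kleene's theorem, and expansion of the iterates | Induction on a path in one direction, prefixing an agent in the other |
| Infinite bounds | Corollary C.13, fed into Lemma C.27 | The same induction, applied to the responses |

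Conditions 1 and 2 enter only in the last case of the proof, and this gives a sharper statement.

COROLLARY 6.2. *Let $R$ have perfect recall and let $\psi$ be stable. Then $C_I^\delta\psi\le\bar\nu$, with equality if and only if $\nu_i\subseteq\Diamond\nu_j$ whenever $\delta(i,j)=\infty$. In particular, equality holds whenever $G_\delta$ is strongly connected.*

## 7. CONCLUDING REMARKS

The fixed point and the conjunction agree because each is the greatest admissible ensemble. Perfect recall and stability are needed only to show that admissible ensembles lie below the conjunction. Solvability is needed only for the infinite bounds, which the nested formulae do not mention. Corollary 6.2 shows that it can be dispensed with whenever the finite bounds link every agent to every other.

## 8. REFERENCES

[1] R. J. Aumann. Agreeing to disagree. *Annals of Statistics*, 4(6):1236–1239, 1976.

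[2] I. Ben-Zvi and Y. Moses. Beyond Lamport's happened-before: On the role of time bounds in synchronous systems. In *Proceedings of DISC*, 2010.

[3] I. Ben-Zvi and Y. Moses. Agent-time epistemics and coordination. In *Proceedings of ICLA*, 2013. arXiv:1203.5399.

[4] R. Fagin, J. Y. Halpern, Y. Moses, and M. Y. Vardi. *Reasoning about Knowledge*. MIT Press, 1995.

[5] Y. A. Gonczarowski. *Timely Coordination in a Multi-Agent System*. Master's thesis, Hebrew University of Jerusalem, 2012. arXiv:1206.2032.

[6] Y. A. Gonczarowski and Y. Moses. Timely common knowledge: Characterising asymmetric distributed coordination via vectorial fixed points. In *Proceedings of TARK*, 2013. arXiv:1310.6414.

[7] Y. A. Gonczarowski and Y. Moses. Common knowledge, regained. arXiv:2311.04374, 2023.

[8] J. Y. Halpern and Y. Moses. Knowledge and common knowledge in a distributed environment. *Journal of the ACM*, 37(3):549–587, 1990.

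[9] P. Milgrom. An axiomatic characterization of common knowledge. *Econometrica*, 49(1):219–222, 1981.

[10] D. Monderer and D. Samet. Approximating common knowledge with common beliefs. *Games and Economic Behavior*, 1(2):170–190, 1989.

[11] A. Tarski. A lattice-theoretical fixpoint theorem and its applications. *Pacific Journal of Mathematics*, 5(2):285–309, 1955.

# APPENDIX

## A. PROOFS

### A.1 Proof for Section 4

PROOF OF THEOREM 4.3. By definition, $\bar x$ is $\psi$-admissible iff each $x_i$ is *an* $i$-local subset of $B_i(\bar x)$. By (K), $\bar x$ is a fixed point of $f$ iff each $x_i$ is *the largest* such subset. So every fixed point is admissible.

Let $\bar u$ be the coordinate-wise union of all admissible ensembles. It is admissible, since unions of $i$-local events are $i$-local and each $B_i$ is monotone. Put $\bar v=f(\bar u)$. By (K), $\bar u\le\bar v$. Hence the $i$-local event $v_i$ satisfies $v_i\subseteq B_i(\bar u)\subseteq B_i(\bar v)$. So $\bar v$ is admissible, and $\bar v\le\bar u$.

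Thus $\bar u$ is a fixed point, and it lies above every admissible ensemble, including every fixed point. This proves existence and parts 1–3. Taking $\psi=\cup\bar e$, part 3 gives part 4, and parts 2 and 4 give part 5. ∎

### A.2 Proofs for Section 5

PROOF OF OBSERVATION 5.2. Each $a_i$ is $i$-local, since responses are determined by local states. Nobody responds unless $\phi$ has held, so $a_i\subseteq\odot^{\le0}\phi$. In a run in which $\phi$ occurs, everybody responds, and the inequalities $t_j\le t_i+\delta(i,j)$ give $a_i\subseteq\odot^{\le\delta(i,j)}a_j$. ∎

PROOF OF COROLLARY 5.3. Part 1 follows from Observation 5.2 and Theorem 4.3(3).

For part 2, recall that $\bar c$ is $(\odot^{\le0}\phi)$-admissible. So no $c_j$ occurs in a run without $\phi$. In a run with $\phi$, some $c_i$ occurs, and by coordination every $c_j$ does. Let $t_j$ be the first time at which $c_j$ holds. Then $t_j\ge t_\phi$. For $k\ne j$, coordination makes $c_k$ hold at some time no later than $t_j+\delta(j,k)$, so $t_k\le t_j+\delta(j,k)$. By part 1, no run-equivalent solution has $j$ respond before $t_j$.

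Finally, under perfect recall $j$'s state determines whether $c_j$ holds now and whether it held earlier, so $j$ can recognise $t_j$. ∎

### A.3 Proofs for Section 6

PROOF OF THEOREM 6.1. By Theorem 4.3, it suffices to show that $\bar\nu$ is the greatest $\psi$-admissible ensemble.

*Step 1: every $\psi$-admissible $\bar e$ satisfies $\bar e\le\bar\nu$.* Let $h_i=\odot^{\le0}e_i$, the event "$e_i$ has held". It has three properties.

- **(a)** $h_i$ is $i$-local. Indeed, whether it holds depends only on the set of $i$'s states so far, which $i$'s current state determines by perfect recall.
- **(b)** $h_i\subseteq\psi$, since $e_i\subseteq\psi$ and $\psi$ is stable.
- **(c)** $h_i\subseteq\odot^{\delta(i,j)}h_j$ whenever $\delta(i,j)<\infty$. Indeed, if $e_i$ holds in $r$ at a time $s\le t$, then $e_j$ holds in $r$ at a time $s'$ with $0\le s'\le s+\delta(i,j)\le t+\delta(i,j)$.

We show by induction on length that $h_i\subseteq N_\pi$ for every agent $i$ and every path $\pi$ starting at $i$. For $\pi=(i)$, this follows from (a), (b) and (K). Otherwise, $\pi$ is $i$ followed by a path $\rho$ starting at some $j$. By (c) and the induction hypothesis, $h_i\subseteq\odot^{\delta(i,j)}N_\rho$. By (a) and (K),

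$$h_i\subseteq K_i\odot^{\delta(i,j)}N_\rho=N_\pi .$$

Hence $e_i\subseteq h_i\subseteq\nu_i$.

*Step 2: $\bar\nu$ is $\psi$-admissible.* Each $\nu_i$ is an intersection of $i$-local events, and $\nu_i\subseteq K_i\psi\subseteq\psi$. Let $(r,t)\in\nu_i$ and $j\ne i$. We must find a time $t'\le t+\delta(i,j)$ with $(r,t')\in\nu_j$.

If $\delta(i,j)<\infty$, take $t'=t+\delta(i,j)$. Prefixing $i$ to any path $\rho$ starting at $j$ gives a path starting at $i$, so

$$(r,t)\in K_i\odot^{\delta(i,j)}N_\rho\subseteq\odot^{\delta(i,j)}N_\rho .$$

Thus $t'\in\mathbb T$ and $(r,t')\in N_\rho$ for every such $\rho$. That is, $(r,t')\in\nu_j$.

If $\delta(i,j)=\infty$, then condition 2 holds. Let $\bar a$ be the response ensemble of the solution it provides. By Observation 5.2 and stability, $\bar a$ is $\psi$-admissible. Since $\psi$ holds at $(r,t)$, agent $j$ responds in $r$ at some time $t'$. By Step 1, $(r,t')\in a_j\subseteq\nu_j$. ∎

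PROOF OF COROLLARY 6.2. Only the last case above uses condition 1 or 2. Without these conditions, Step 1 still gives $C_I^\delta\psi\le\bar\nu$, so by Theorem 4.3 equality holds iff $\bar\nu$ is admissible. Step 2 still verifies every requirement of admissibility except $\nu_i\subseteq\Diamond\nu_j$ for the pairs with $\delta(i,j)=\infty$. This proves the criterion. If $G_\delta$ has a path from $i$ to $j$, then applying the finite case of Step 2 along its edges leads from any point of $\nu_i$ to a point of $\nu_j$ in the same run. So the criterion holds when $G_\delta$ is strongly connected. ∎
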